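# The multiplicative Gleason–Kahane–Żelazko and Kowalski–Słodkowski problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that on every complex unital Banach algebra, a continuous multiplicative function with $\phi(x)\in\sigma(x)$ for all $x$ is linear. We also prove, without continuity, that a unital function satisfying $\phi(x)\phi(y)\in\sigma(xy)$ agrees with a character on the principal component of the invertible group. These results settle two conjectures recorded by Brits, Hassen and Touré. In contrast, a continuous function satisfying $\phi(x)\phi(y)\in\sigma(xy)$ need not be linear. We construct counterexamples on every Banach algebra whose character space contains an analytic disc.

## 1. Introduction

Throughout, $A$ is a complex unital Banach algebra, $\sigma(x)$ is the spectrum of $x$, and $G_1(A)$ is the component of $1$ in the invertible group. The Gleason–Kahane–Żelazko theorem says that a linear functional with $\phi(x)\in\sigma(x)$ for all $x$ is a character. Kowalski and Słodkowski removed the assumption of linearity.

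**Theorem KS** [6]. *If $\phi:A\to\mathbb C$ satisfies $\phi(0)=0$ and $\phi(x)-\phi(y)\in\sigma(x-y)$ for all $x,y\in A$, then $\phi$ is a character.*

Each of these theorems suggests a multiplicative problem.

**Problem 1.** Is every continuous multiplicative function $\phi:A\to\mathbb C$ with $\phi(x)\in\sigma(x)$ a character?

Maouche [9] proved that such a function agrees with a character on $G_1(A)$, and showed that linearity can fail without continuity. The answer is known to be positive for von Neumann algebras [12], $C^*$-algebras [4] and Hermitian algebras [8]. Bayati and Sady [1] treat certain function algebras whose Choquet boundary is the whole character space. The general statement is recorded as a conjecture in [3].

**Problem 2.** Call $\phi$ *spectrally multiplicative* if $\phi(x)\phi(y)\in\sigma(xy)$ for all $x,y$. Is every continuous spectrally multiplicative function with $\phi(1)=1$ a character?

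Touré, Schulz and Brits [13] proved this when all spectra are totally disconnected. For $C^*$-algebras they proved that $\phi$ agrees with a character on $G_1(A)$. The problem was then solved positively for $C^*$-algebras by Touré, Brits and Sebastian [11], and for Hermitian algebras by Brits, Hassen and Touré [3]. The latter paper raises, as a second conjecture, the analogue of Maouche's theorem for spectrally multiplicative functions on general algebras.

We prove both conjectures and answer Problem 2 negatively.

**Theorem A.** *Let $\phi:A\to\mathbb C$ satisfy*
$$\phi(x_1)\cdots\phi(x_n)\in\sigma(x_1\cdots x_n)\qquad(n\ge1,\ x_j\in A).\tag{1}$$
*If $\lambda\mapsto\phi(x-\lambda)$ is continuous on $\mathbb C$ for each $x$, then $\phi$ is a character. In particular, Problem 1 has a positive answer for every $A$.*

**Theorem B.** *Let $\phi:G_1(A)\to\mathbb C$ satisfy $\phi(1)=1$ and $\phi(x)\phi(y)\in\sigma(xy)$ for all $x,y\in G_1(A)$. Then $\phi$ is the restriction of a unique character of $A$.*

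Let $\mathbb D$ be the open unit disc. An *analytic disc* in the character space is a nonconstant family of characters $(\chi_z)_{z\in\mathbb D}$ such that $z\mapsto\chi_z(x)$ is holomorphic for every $x$.

**Theorem C.** *Suppose that the character space of $A$ contains an analytic disc. Then there is a continuous spectrally multiplicative function on $A$ that agrees with a character at every invertible element but is not linear. This applies to the disc algebra, to $H^\infty(\mathbb D)$ and to $\ell^1(\mathbb Z_+)$.*

Besides Theorem KS and textbook analysis, we use one result on the Radon transform.

**Support theorem** (Helgason [5, Ch. I, Theorem 2.6 and Corollary 2.8]). *Let $v$ be a continuous compactly supported function on the plane, and let $C$ be compact and convex. If $\int_\ell v\,ds=0$ for every line $\ell$ disjoint from $C$, then $v=0$ outside $C$.*

## 2. Proof of Theorem B

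The use of almost everywhere differentiability below follows the idea of [6].

Since $\phi(u)\phi(u^{-1})=1$, we have $\phi(v)/\phi(u)\in\sigma(u^{-1}v)$. Hence $\phi$ is zero-free and continuous. Fix $u\in G_1(A)$. Let $L:A\to\mathbb C$ be the continuous function with $L(0)=0$ and $e^{L(x)}=\phi(ue^x)/\phi(u)$. Then
$$e^{L(x)-L(y)}\in\sigma(e^{-y}e^x).\tag{2}$$

Suppose that $x,y$ commute and $\|x-y\|<\pi$. For $0\le t\le1$, the number $L(y+t(x-y))-L(y)$ lies in $t\sigma(x-y)+2\pi i\mathbb Z$. It is continuous in $t$ and vanishes at $t=0$. Therefore
$$L(x)-L(y)\in\sigma(x-y).\tag{3}$$
By subdivision, $L$ is $1$-Lipschitz on each commutative subalgebra.

Fix $x\in A$ and $\lambda_0\in\mathbb C$, and let $A_x$ be the closed unital subalgebra generated by $x$. Along a fixed free ultrafilter on $\mathbb N$, define
$$D(b)=\lim_n n\big(L(\lambda_0x+b/n)-L(\lambda_0x)\big)\qquad(b\in A_x).$$
Then $D(0)=0$, and (3) gives $D(a)-D(b)\in\sigma_A(a-b)\subset\sigma_{A_x}(a-b)$. By Theorem KS, $D$ is complex linear.

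If the Lipschitz function $\lambda\mapsto L(\lambda x)$ is real differentiable at $\lambda_0$, its differential is therefore $\mu\mapsto\mu D(x)$. By Rademacher's theorem and Weyl's lemma, this function is entire. Its derivative is bounded, so $L(\lambda x)=\lambda L(x)$.

For arbitrary $x,y$, (2) now gives
$$\frac{e^{t(L(x)-L(y))}-1}{t}\in\sigma\Big(\frac{e^{-ty}e^{tx}-1}{t}\Big).$$
Let $t\to0$. Since the noninvertible elements form a closed set, (3) holds for all $x,y$. By Theorem KS, $L$ is a character, which we call $\chi_u$.

For $v$ near $u$ we thus have $\phi(v)=\phi(u)\chi_u(u^{-1}v)$. Applying this to $v$ and to $ve^x$ with $x$ small shows that $\chi_v=\chi_u$. By connectedness, $\chi_u=\chi$ is independent of $u$. Then $\phi/\chi$ is locally constant on $G_1(A)$, so it equals $1$. Uniqueness holds because $G_1(A)$ is open. ∎

## 3. Proof of Theorem A

By (1), $\phi(1)=1$. Theorem B gives a character $\chi$ that equals $\phi$ on $G_1(A)$. Fix $x\in\ker\chi$ and put
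$$P(a)=\phi(x-a).$$
This function is continuous, and $P(a)=-a$ for $|a|>\|x\|$. It suffices to prove that $P(a)=-a$ for all $a$.

**Step 1: a multiplicative function on entire functions.** Let $F\not\equiv0$ be entire and let $R>\|x\|$. Write $F(z)=H(z)\prod_j(z-a_j)$, where the $a_j$ are the zeros of $F$ in $|z|<R$, repeated according to multiplicity. Set
$$\Psi(F)=H(0)\prod_jP(a_j),\qquad \Psi(0)=0.$$
This does not depend on $R$, and $\Psi$ is multiplicative.

Since $H$ has a logarithm on $|z|<R$, the element $H(x)$ is an exponential. Hence $\phi(H(x))=\chi(H(x))=H(0)$, and (1) gives
$$\Psi(F)\in\sigma(F(x))=F(\sigma(x)).\tag{4}$$
The map $\Psi$ is continuous for locally uniform convergence. At $F=0$ this follows from (4). Elsewhere, choose $R$ so that $F$ has no zero on $|z|=R$ and apply Hurwitz's theorem. By (4),
$$\Psi(1-e^h)\ne1\quad\text{for every entire }h.\tag{5}$$

**Step 2: $P$ has at most one zero.** The affine functions $h(z)=\lambda z+\mu$ form a copy of $\mathbb C^2$. By (5), there is a continuous function $\Phi$ on this space with
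$$e^{\Phi(h)}=1-\Psi(1-e^h),\qquad\Phi(0)=0.$$
On constant functions, $\Phi(\mu)=\mu$.

Suppose that $P(a)=0$ and let $k\in\mathbb Z$. On the connected set $\{h:h(a)=2\pi ik\}$ we have $\Psi(1-e^h)=0$. So $\Phi$ is constant there, and evaluation at the constant function $2\pi ik$ shows that its value is $2\pi ik$. If $P$ had distinct zeros $a,a'$, an affine $h$ with $h(a)=0$ and $h(a')=2\pi i$ would give $0=\Phi(h)=2\pi i$.

Let $b$ be the zero of $P$, or $b=0$ if there is none, and let $I$ be the segment $[0,b]$. The complement of $I$ in the Riemann sphere is simply connected. So there is a continuous function $v$ on $\mathbb C\setminus I$, vanishing near infinity, with
$$P(a)=-a\,e^{v(a)}.$$

**Step 3: the integral of $v$ over any line $\ell$ disjoint from $I$ is zero.** Write $\ell=\{z:\operatorname{Re}(\tau z)=c\}$, where $|\tau|=1$ and $\operatorname{Re}(\tau z)<c$ on $I$. Put $y(z)=e^{\tau z-c}$ and $q=y(0)\in(0,1)$. For $|\lambda|\le1$ define
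$$V(\lambda)=\operatorname{Log}(1-q\lambda)+\sum_{a:\ \lambda y(a)=1}v(a).$$
For $\lambda\neq0$, the points in the sum are $a=(c-\log\lambda+2\pi ik)/\tau$ with $k\in\mathbb Z$. They lie in the half-plane $\operatorname{Re}(\tau z)\ge c$, which misses $I$. The sum is locally finite and vanishes for small $\lambda$. Thus $V$ is continuous, and by the definition of $\Psi$,
$$e^{V(\lambda)}=\Psi(1-\lambda y).$$

Put $V_n(\lambda)=\sum_{\omega^n=1}V(\omega\lambda)$. Multiplicativity and (5) give
$$e^{V_n(\lambda)}=\Psi(1-\lambda^ny^n)\ne1\qquad(0<|\lambda|\le1).$$
So $V_n$ has no zero in the punctured closed disc. Near $0$ it equals $\operatorname{Log}(1-q^n\lambda^n)$. Hence its restriction to the unit circle has winding number $n$ about $0$.

On the other hand, the Riemann sums $V_n/n$ converge uniformly on the unit circle to the constant
$$\frac1{2\pi}\int_0^{2\pi}V(e^{i\theta})\,d\theta=\frac1{2\pi}\int_\ell v\,ds.$$
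If this constant were nonzero, the winding number would be $0$ for large $n$. So it is zero.

**Step 4: conclusion.** Multiply $v$ by a continuous cutoff that vanishes near $I$ and equals $1$ outside the closed $\varepsilon$-neighbourhood of $I$. The support theorem shows that $v=0$ outside that neighbourhood. Since $\varepsilon$ is arbitrary, $P(a)=-a$ off $I$. By continuity this holds everywhere. ∎

## 4. Common factors of $1-y_1$ and $1-y_2$

We now prepare the proof of Theorem C, in which we perturb evaluation at $0$ on $H^\infty=H^\infty(\mathbb D)$. A product $FG$ omits a value $c\neq0$ exactly when $FG=c(1-y)$ with $y$ zero-free. We show in this section that a factor carrying a large share of the zeros of $1-y$ nearly determines $y$, up to an ambiguity between $y$ and $y^2$. This will tell us in which direction to perturb the value at that factor so as to avoid $c$.

Write $D_r=\{|z|\le r\}$, and put $\kappa(r)=(1-r)^{1000}$ for $\frac12\le r<1$. For $F$ holomorphic on $\mathbb D$ with $F(0)\ne0$, define
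$$m(r,F)=\frac1{2\pi}\int_0^{2\pi}\log^+|F(re^{i\theta})|\,d\theta,\qquad N(r,F)=\sum_{F(a)=0}\log^+\frac r{|a|},$$
$$M(F)=\sup_{1/2\le r<1}\kappa(r)m(r,F),\qquad T(F)=\sup_{1/2\le r<1}\kappa(r)N(r,F).$$
Zeros are counted with multiplicity. For bounded $F$, both suprema are attained. Jensen's formula gives
$$N(r,1-y)\le m(r,y)+\log\frac2{|1-y(0)|}.\tag{6}$$
The last term is less than $2$ if $|y(0)|^2\le\frac12$.

Let $\mathcal Y$ be the set of zero-free holomorphic functions $y$ on $\mathbb D$ with $|y(0)|\le\frac12$. All constants implied by $O(\cdot)$ are absolute. We fix an absolute constant $T_0$, large enough for all the estimates below.

**Lemma 1.** *Let $\tau\ge T_0$ and $\frac12\le r<1$. Put*
$$d=1-r,\quad\rho=r+d/4,\quad Q=\tau/\kappa(r),\quad B=Q^{1.01},\quad K=Q^{0.01}.$$
*Suppose that $y\in\mathcal Y$, $M(y)\le3\tau$ and $\max_{D_r}|y|\ge1$. Write $y=e^{2\pi iu}$ with $|\operatorname{Re}u(0)|\le\frac12$. Then:*

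*(a) $|u|,|u'|,|u''|\le B$ on $D_\rho$;*

*(b) $u$ takes each integer value at most $K$ times in $D_r$, counting multiplicity;*

*(c) $N(r,1-y)\ge m(r,y)-Q^{0.6}$.*

*Proof.* Note that $Q\ge T_0$ and $1/d\le Q^{0.001}$.

(a) Let $R=r+d/2$. Then $m(R,y)=O(Q)$. At points of $D_r$, the Poisson kernel of $D_R$ lies between $d/4$ and $4/d$. Using it at a point where $\log|y|\ge0$, we find that the mean of $\big|\log|y|\big|$ on $|z|=R$ is $O(d^{-2}Q)$. The Schwarz integral formula then bounds $u,u',u''$ on $D_\rho$ by $O(d^{-5}Q)\le B$.

(b) For integers $|k|>B+1$ we have $|u-k|\ge1$ on $D_\rho$. For the other integers, $|u-k|\le3B$ on $D_\rho$. In all cases
$$|u(0)-k|\ge\frac{\log2}{2\pi}>0.1.\tag{7}$$
By Jensen's formula, $u-k$ has $O(d^{-1}\log Q)\le K$ zeros in $D_{\rho'}$, where $\rho'=r+d/8$.

(c) For $|k|\le B+1$, factor $u-k$ on $|z|<\rho'$ as a finite Blaschke product for that disc times a zero-free function $H$. Then $|H|\le3B$ and $|H(0)|\ge0.1$. Harnack's inequality gives $\log(3B/|H|)=O(d^{-1}\log Q)$ on $D_r$.

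A Blaschke factor with zero $a$ has modulus between $|z-a|/2$ and $1$. So the logarithm of its modulus has $L^2$ norm $O(1)$ on $|z|=r$, with respect to normalized arc length. Hence on this circle
$$\big\|\log^+(1/|u-k|)\big\|_2=O(d^{-1}\log Q)\le K.$$
Bounding a maximum by the square root of the sum of squares, we see that $\max_{k\in\mathbb Z}\log^+(1/|u-k|)$ has mean at most $(3B)^{1/2}K=O(Q^{0.515})$. Now integrate the elementary inequality
$$\log|1-e^{2\pi iu}|\ge\log^+|e^{2\pi iu}|-\max_{k\in\mathbb Z}\log^+\frac1{|u-k|}-O(1)$$
and apply Jensen's formula. ∎

Let $X=\{g\in H^\infty:g(0)=1\}$, with the norm topology. Write $g\mid F$ if $F/g$ is holomorphic on $\mathbb D$. For $g\in X$, put
$$Y(g)=\{y\in\mathcal Y:\ g\mid 1-y,\ \ M(y)\le2.5\,T(g)\}.$$
If $T(g)\ge T_0$, let $r_g$ be the largest $r$ with $\kappa(r)N(r,g)\ge0.9\,T(g)$, and put
$$Q_g=T(g)/\kappa(r_g),\qquad\varepsilon_g=\exp(-Q_g^{0.1}).$$
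Write $y\approx_g\tilde y$ if $y=\tilde ye^E$, where $E$ is holomorphic on $\mathbb D$ and $|E|<\varepsilon_g$ on $D_{r_g}$.

The next lemma is a disc counterpart of the greatest common divisor estimates for entire functions in [7, 10]. Its proof uses the determinant method of Jarník and Bombieri–Pila [2].

**Lemma 2.** *Let $g\in X$, $T(g)\ge T_0$ and $y_1,y_2\in Y(g)$. Then $y_1\approx_gy_2$, or $y_1\approx_gy_2^2$, or $y_2\approx_gy_1^2$.*

*Proof.* Apply Lemma 1, with its notation, to $y_j=e^{2\pi iu_j}$ with $\tau=T(g)$ and $r=r_g$. This is allowed because $g$ has a zero in $D_r$, and $y_j=1$ there.

Let $Z$ be the set of distinct zeros of $g$ in $D_r$. Both $u_j$ take integer values on $Z$. By (7) and Lemma 1(a), every $a\in Z$ has $|a|\ge0.1/B$. By Lemma 1(b), each contributes at most $K\log(10B)$ to $N(r,g)$. Since $N(r,g)\ge0.9Q$, we get $\#Z\ge Q^{0.98}$.

*Step 1: many points of $Z$ are close together.* Let $k=\lfloor K/2\rfloor$. Let $S$ be the Taylor polynomial of $u_1$ of degree $k$ at $0$, and put $\Pi(z)=S(z)+z^{2k}/2$. Cauchy's estimates give
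$$|u_1-S|\le4Bd^{-1}(1-d/4)^k\le\tfrac12\ \text{ on }D_r,\qquad |S(z)|\le2B(2|z|)^k\ \text{ for }|z|\ge4.$$
Consequently $|\Pi-u_1|\le1$ on $D_r$, and $|\Pi(z)|>2B$ for $|z|\ge4$.

Discard each $a\in Z$ for which $u_1(a)$ is within $Q^{0.95}$ of a critical value of $\Pi$. There are at most $K$ critical values, so Lemma 1(b) shows that this removes $O(K^2Q^{0.95})=O(Q^{0.97})$ points.

Cover $[-B,B]$ by at most $3Q^{0.81}$ intervals of length $Q^{0.2}$. One interval contains $u_1(a)$ for at least $Q^{0.17}/6$ of the remaining points $a$. Select these points, and let $a_0$ be one of them.

The open disc of radius $Q^{0.95}$ about $u_1(a_0)$ lies in $\{|w|<2B\}$ and contains no critical value. On it, $\Pi$ has $2k\le K$ holomorphic inverse branches, each bounded by $4$. Their derivatives are $O(Q^{-0.95})$ on the concentric disc of half the radius. Each selected point $a$ is the value of one branch at $\Pi(a)$, and $|\Pi(a)-u_1(a_0)|\le Q^{0.2}+1$. Taking the most frequently used branch, we obtain $Z'\subset Z$ with
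$$\#Z'\ge Q^{0.15},\qquad\delta:=\operatorname{diam}Z'=O(Q^{-0.75}).$$

*Step 2: an approximate linear relation.* Put $\mathbf u=(u_1,u_2)$. For $a,a',a''\in Z'$, Taylor's formula gives $\mathbf u(a')-\mathbf u(a)=(a'-a)\mathbf u'(a)+O(B\delta^2)$, and likewise for $a''$. Hence
$$\det\big(\mathbf u(a')-\mathbf u(a),\ \mathbf u(a'')-\mathbf u(a)\big)=O(B^2\delta^3)=O(Q^{-0.23}).$$
This determinant is an integer, so it vanishes. Thus $\mathbf u(Z')$ lies on a line. By Lemma 1(b), it is not a single point.

Let $(\alpha,\beta)$ be a primitive integer direction vector of this line, with $\alpha\ge0$. Then $|\alpha|,|\beta|\le2B$. For some integer $\gamma$, the function $E=\beta u_1-\alpha u_2-\gamma$ vanishes on $Z'$, and $|E|\le8B^2$ on $D_\rho$.

A Blaschke factor for $D_\rho$ with zero in $D_r$ has modulus at most $2r\rho/(r^2+\rho^2)\le1-d^2/32$ on $D_r$. Dividing out the zeros in $Z'$ gives
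$$|E|\le8B^2\exp(-d^2Q^{0.15}/32)\le\exp(-Q^{0.14})\quad\text{on }D_r.\tag{8}$$
Also $y_1^\beta=y_2^\alpha e^{2\pi iE}$. Since $\alpha,\beta$ are coprime, it remains to prove that $\alpha,\beta\in\{1,2\}$.

*Step 3: the exponents.* Choose integers $j,l$ with $j\alpha+l\beta=1$ and $|j|,|l|\le2B$. Put $y_0=y_1^jy_2^l$. Since $y_1,y_2$ are units congruent to $1$ modulo $g$, we have $g\mid1-y_0$. Moreover
$$y_0^\alpha=y_1e^{-2\pi ilE},\qquad y_0^\beta=y_2e^{2\pi ijE}.$$
By (8), $|y_0(0)|^\alpha\le\frac23$ and $|y_0(0)|^\beta\le\frac23$. So $\alpha,\beta\ge1$, and $1-|y_0(0)|\ge1/(3\alpha)\ge1/(6B)$. Now (6) and (8) give
$$0.9Q\le N(r,g)\le m(r,y_0)+O(\log Q)\le\frac{2.5Q+1}{\alpha}+O(\log Q).$$
As $2.5/3<0.9$, we get $\alpha\le2$. The same argument gives $\beta\le2$. ∎

## 5. Proof of Theorem C

For $y\in\mathcal Y$, put $\zeta(y)=y(0)/|y(0)|$. Let $S_y$ be the closed convex sector
$$S_y=\{t\zeta(y)e^{i\theta}:t\ge0,\ |\theta|\le\pi/4\}.$$
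Put $T_1=10T_0$, and define
$$\Lambda(t)=\exp\Big(t-\frac1{t-T_1}\Big)\ \ (t>T_1),\qquad\Lambda(t)=0\ \ (t\le T_1).$$
Then $\Lambda(t')\le e^{t'-t}\Lambda(t)$ whenever $t'\le t$.

### 5.1. A direction at each point

We attach numbers $t_g\ge0$ and $w_g\in\mathbb C$ to each $g\in X$.

**Type 0:** $T(g)<T_0$ or $Y(g)=\emptyset$. Put $t_g=0$ and $w_g=0$.

**Type I:** $g$ is not of type 0, and there are no $s,y\in Y(g)$ with $y\approx_gs^2$. Choose $s_g\in Y(g)$ and put
$$t_g=1.1\,T(g),\qquad w_g=\Lambda(t_g)\zeta(s_g).$$
By Lemma 2, every $y\in Y(g)$ satisfies $y\approx_gs_g$.

**Type II:** the remaining case. Choose $s_g,y^*\in Y(g)$ with $y^*\approx_gs_g^2$, and put
$$t_g=\max_{1/2\le r\le r_g}\kappa(r)m(r,s_g),\qquad w_g=\Lambda(t_g)\big(\zeta(s_g)+\tfrac12\zeta(s_g)^2\big).$$
Here every $y\in Y(g)$ satisfies $y\approx_gs_g$ or $y\approx_gs_g^2$. Indeed, the third possibility in Lemma 2, namely $s_g\approx_gy^2$, would give by (6) the contradiction
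$$2.5Q_g\ge m(r_g,y^*)\ge4m(r_g,y)-3\ge3.6Q_g-11.$$

We have
$$t_g\le1.25\,T(g)+1\ \text{ for all types},\qquad t_g\ge T(g)-2\ \text{ for types I and II}.\tag{9}$$
For type II, the upper bound follows from $M(y^*)\le2.5\,T(g)$. The lower bound follows from (6), since $T(g)$ is attained at a radius at most $r_g$. In all cases $|w_g|\le\frac32\Lambda(t_g)$.

**Lemma 3.** *Each $g\in X$ has an open neighbourhood $U_g$ in $X$ such that the following hold for all $G\in U_g$.*

*(i) $\kappa(r)|N(r,G)-N(r,g)|\le1$ for all $r$. In particular, $|T(G)-T(g)|\le1$.*

*(ii) If $T(g)\ge T_0$ and $y\in Y(G)$, then $g$ is not of type 0. Moreover, either $y\approx_gs_g$, or $g$ is of type II and $y\approx_gs_g^2$.*

*(iii) If $g$ is of type II, then $|s_g-1|<\frac12$ at every zero of $G$ in $D_{r_g}$.*

*Proof.* For (i), use $0\le N(r,G)\le\log\|G\|_\infty$ when $r$ is near $1$, and Hurwitz's theorem for the other $r$. For (iii), note that $g$ has no zero on the compact set $\{z\in D_{r_g}:|s_g(z)-1|\ge\frac12\}$.

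Suppose that (ii) fails for a sequence $G_n\to g$ with $y_n\in Y(G_n)$. The numbers $M(y_n)$ are bounded. Since $\log^+|y_n|$ is subharmonic, the $y_n$ are locally uniformly bounded. Pass to a subsequence that converges locally uniformly to some $y$.

The function $g$ has a zero, which is a limit of zeros of the $G_n$. So $y=1$ at that point, and Hurwitz's theorem gives $y\in\mathcal Y$ and $g\mid1-y$. Also $M(y)\le\liminf M(y_n)\le2.5\,T(g)$, since the argument for (i) shows that $T(G_n)\to T(g)$. Thus $y\in Y(g)$, and the conclusion of (ii) holds for $y$. The inequality defining $\approx_g$ is strict, so the conclusion also holds for $y_n$ with $n$ large. This is a contradiction. ∎

### 5.2. Compatibility of the directions

**Lemma 4.** *Let $F\in U_f$, $G\in U_g$ and $y\in\mathcal Y$ satisfy $FG=(1-y)/(1-y(0))$. Then*
$$\operatorname{dist}(w_f+w_g,\,S_y)\le|y(0)|.$$
*If in addition $F=1$ and $M(y)>20T_0$, then $w_g\in S_y\setminus\{0\}$.*

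*Proof.* The function $y$ is bounded. Put $M=M(y)$. By (6) and Lemma 3(i), $T(f),T(g)\le M+3$. If $M\le7T_0$, then (9) gives $w_f=w_g=0$. So assume $M>7T_0$.

Choose $r$ with $\kappa(r)m(r,y)=M$, and put
$$Q=M/\kappa(r),\qquad n_f=\kappa(r)N(r,f),\qquad n_g=\kappa(r)N(r,g).$$
Lemma 1 applies to $y$ with $\tau=M$. Its part (c) and Lemma 3(i) give
$$n_f+n_g\ge0.99M.\tag{10}$$

Call $g$ *minor* if $T(G)<0.4M$. Otherwise $y\in Y(G)$ and $T(g)\ge T_0$, so Lemma 3(ii) applies. In that case call $g$ *full* if $y\approx_gs_g$, and *half* if not. A half $g$ is of type II and satisfies $y\approx_gs_g^2$. Classify $f$ in the same way.

If $g$ is full, then $|w_g|\ge\frac12\Lambda(t_g)$, and $w_g$ is zero or makes an angle at most $\pi/6+\varepsilon_g<\pi/5$ with $\zeta(y)$.

If $g$ is not full, then
$$t_g\le0.5M+3,\qquad n_g\le T(g)\le0.5M+3.\tag{11}$$
For minor $g$, this follows from $T(g)\le0.4M+1$ and (9). For half $g$, the relation $y\approx_gs_g^2$ gives $t_g\le0.5M+1$, and (9) applies again.

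*Case 1: both are full.* Then $w_f+w_g\in S_y$.

*Case 2: exactly one is full, say $g$.* By (10), and (11) for $f$, we have $n_g\ge0.49M-3$. We claim that $t_g\ge0.53M$. There are three possibilities.

- If $g$ is of type I, then $t_g\ge1.1\,n_g$.
- If $g$ is of type II and $r\le r_g$, then $y\approx_gs_g$ gives $t_g\ge M-1$.
- If $g$ is of type II and $r>r_g$, then $n_g<0.9\,T(g)$, so $t_g\ge n_g/0.9-2$.

Each of these implies the claim. Since $t_f\le0.5M+3$, we get $|w_f|\le3e^{3-0.03M}|w_g|$. Hence $w_f+w_g\in S_y$.

*Case 3: neither is full.* By (10) and (11), $n_f,n_g\ge0.49M-3$. So neither is minor, and both are half. Also $n_g\ge0.9\,T(g)$ by (11). Hence $r\le r_g$ and $Q_g\ge Q/3$, and the same holds for $f$.

Put $\varepsilon=\exp(-(Q/3)^{0.1})$, so that $\varepsilon_f,\varepsilon_g\le\varepsilon$. The definitions of $t_f$ and $t_g$ give
$$|t_f-M/2|\le\varepsilon,\qquad|t_g-M/2|\le\varepsilon.\tag{12}$$

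Write $y=s_g^2e^E$ as in the definition of $\approx_g$, and put $h_g=s_ge^{E/2}$. Define $h_f$ likewise. Both are holomorphic square roots of $y$, so $h_f=\pm h_g$. At a zero of $G$ in $D_r$ we have $h_g=\pm1$, and Lemma 3(iii) forces $h_g=1$. Similarly, $h_f=1$ at the zeros of $F$ in $D_r$.

If $h_f=h_g$, then $1+h_g$ has no zero in $D_r$, because such a point would be a zero of $FG$. Then (6) gives
$$N(r,1-y)=N(r,1-h_g)\le Q/2+2,$$
contrary to Lemma 1(c). So $h_f=-h_g$. With $\xi=h_g(0)/|h_g(0)|$, we have $\xi^2=\zeta(y)$ and
$$w_g=\Lambda(t_g)\big(\xi+\tfrac12\xi^2+O(\varepsilon)\big),\qquad w_f=\Lambda(t_f)\big(-\xi+\tfrac12\xi^2+O(\varepsilon)\big).$$

If $M/2\ge T_1+Q^{-3}$, then $0<(\log\Lambda)'\le1+4Q^6$ on $[M/2-\varepsilon,M/2+\varepsilon]$. By (12),
$$w_f+w_g=\Lambda(M/2)\big(\zeta(y)+O(Q^6\varepsilon)\big)\in S_y.$$
Otherwise $t_f,t_g\le T_1+2Q^{-3}\le Q$, and Lemma 1(a) gives
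$$|w_f+w_g|\le3\exp(Q-Q^3/2)\le\exp(-2\pi Q^{1.01})\le|y(0)|.$$
This proves the first assertion.

If $F=1$, then $f$ is minor, so Case 2 holds with $g$ full. If also $M>20T_0$, then $t_g\ge0.53M>T_1$, and so $w_g\in S_y\setminus\{0\}$. ∎

### 5.3. The counterexample

The metric space $X$ has a locally finite partition of unity $(\psi_g)_{g\in X}$ subordinate to $(U_g)$. Define a continuous function on $X$ by
$$W(F)=\sum_g\psi_g(F)\,w_g.$$
If $F$ is zero-free, then $T(F)=0$. Every $g$ with $F\in U_g$ is then of type 0, so $W(F)=0$.

Let $\Theta(z)=z/\sqrt{1+|z|^2}$. This is the gradient of the convex function $\sqrt{1+|z|^2}$. It is odd, $1$-Lipschitz and bounded by $1$, and it satisfies
$$\operatorname{Re}\big[(\Theta(a)-\Theta(b))\overline{(a-b)}\big]\ge0.\tag{13}$$
Put $\eta=0.01$. For $F\in H^\infty$, define
$$\phi(F)=F(0)\exp\big(-\eta\,\Theta(W(F/F(0)))\big)\quad\text{if }F(0)\ne0,$$
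and $\phi(F)=0$ if $F(0)=0$. Since $|\phi(F)|\le e^\eta|F(0)|$, the function $\phi$ is continuous on all of $H^\infty$. It is homogeneous, and $\phi(F)=F(0)$ for zero-free $F$.

**Claim.** *$\phi(F)\phi(G)\in(FG)(\mathbb D)$ for all $F,G\in H^\infty$.*

This is clear if $F(0)G(0)=0$. By homogeneity we may therefore assume that $F,G\in X$. Put
$$\Sigma=\Theta(W(F))+\Theta(W(G)),$$
and suppose that $FG$ omits the value $\phi(F)\phi(G)=e^{-\eta\Sigma}$. Then $y=1-e^{\eta\Sigma}FG$ is zero-free, and
$$0<|y(0)|<0.03,\qquad FG=\frac{1-y}{1-y(0)},\qquad\eta\Sigma=\operatorname{Log}(1-y(0)).$$

The number $W(F)+W(G)$ is a convex combination of numbers $w_f+w_g$ to which Lemma 4 applies. Since $S_y$ is convex, there is $b\in\mathbb C$ with $|b|\le|y(0)|$ and $W(F)-b+W(G)\in S_y$. Put
$$\Sigma'=\Theta(W(F)-b)-\Theta(-W(G)).$$
By (13), $\Sigma'$ is zero or makes an angle at most $3\pi/4$ with $y(0)$. On the other hand, $|\Sigma'-\Sigma|\le|y(0)|$, so
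$$|\eta\Sigma'+y(0)|\le\eta|y(0)|+|y(0)|^2<0.04\,|y(0)|.$$
Thus $\Sigma'$ is nonzero and makes an angle greater than $3\pi/4$ with $y(0)$. This contradiction proves the claim.

Now let $(\chi_z)$ be an analytic disc for $A$, and write $\hat x(z)=\chi_z(x)$. The map $x\mapsto\hat x$ is a continuous unital homomorphism from $A$ to $H^\infty$, and $\hat x(\mathbb D)\subset\sigma(x)$. By the claim, the continuous function $\phi_A(x)=\phi(\hat x)$ is spectrally multiplicative. It equals $\chi_0$ at every invertible element.

Choose $x$ with $\hat x$ nonconstant. After an affine change we may assume that $\hat x(0)=-1$ and that $\hat x$ takes the value $1$. For $n\ge1$, the function $y=e^{n\hat x}$ belongs to $\mathcal Y$, and $M(y)=nM(e^{\hat x})\to\infty$. Fix $n$ with $M(y)>20T_0$, and put
$$a=\frac{1-e^{nx}}{1-e^{-n}}.$$
The last assertion of Lemma 4, with $F=1$ and $G=\hat a$, shows that $W(\hat a)$ is a convex combination of points of $S_y\setminus\{0\}$. So $W(\hat a)\ne0$, and hence $\phi_A(a)\ne1=\chi_0(a)$.

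The invertible elements span $A$, so a linear functional that agrees with $\chi_0$ on them equals $\chi_0$. Therefore $\phi_A$ is not linear. ∎

**Remark.** For continuous functions, condition (1) for all $n$ characterizes the characters, while condition (1) for $n\le2$ does not. We do not know whether some fixed number of factors, for example three, suffices in every Banach algebra.
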